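\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\demo}{\noindent {\it \small Proof:}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Subcritical cocycles with several frequencies]{Failure of almost reducibility for subcritical cocycles with several frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Avila's almost reducibility conjecture, which is a theorem for one frequency, does not extend to arbitrary minimal translations of tori. For $d\geq 3$ and $n\geq 4$ we construct an entire $SL_n(\CC)$-cocycle over a minimal translation of $\TT^d$ which grows subexponentially in every complex strip and has non-zero degree in $H^3(\TT^d,\RR)$. It is not almost reducible, even by continuous conjugacies on a finite cover. For $d\geq 6$ a torsion obstruction occurs already for $SL_2(\CC)$. The proof treats twisted conjugacy classes as holomorphic bundles and modifies them by Riemann--Hilbert factorization.
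\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\alpha\in\RR^d$ define a minimal translation of $\TT^d=\RR^d/\ZZ^d$ and let $A:\TT^d\to SL_n(\CC)$ be analytic. The pair $(\alpha,A)$ is a quasi-periodic cocycle. It is studied up to the twisted conjugation
$$A(z)\mapsto B(z+\alpha)^{-1}A(z)B(z).$$
The cocycle is \emph{almost reducible} if a sequence of its twisted conjugates converges to a constant in a complex strip. It is \emph{subcritical} if its iterates grow subexponentially in a complex strip.

Subcritical cocycles form one of the three regimes of Avila's global theory \cite{A1}, which deals with $d=1$ and $SL_2(\RR)$. The almost reducibility conjecture states that they are almost reducible, so that a condition on Lyapunov exponents alone gives access to perturbation theory. It was proved by Avila \cite{A2,A3} for every irrational $\alpha$, the Liouville case coming first; see also Ge \cite{Ge}. Hou, Pan and Zhou \cite{HPZ} raise the question of higher rank and prove the statement for $SO_3(\RR)$, again for $d=1$ and every irrational $\alpha$. Almost reducibility in higher rank also enters the recent work \cite{GJY} on Cantor spectrum.

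For $d\geq 2$, cocycles close enough to a constant are almost reducible when $\alpha$ is Diophantine \cite{E,Ch}. An example of Bourgain \cite{Bo} shows that this local theory cannot be made uniform in $\alpha$. The methods behind the global results quoted above are specific to one frequency (see the discussion in \cite{CG}). This leaves the question whether subcriticality implies almost reducibility over every minimal translation, as it does over every irrational rotation.

In this paper we answer it in the negative. We prove the following.

\begin{itemize}
\item For $d\geq 3$ and $n\geq 4$ there is an entire $SL_n(\CC)$-cocycle over a minimal translation of $\TT^d$ which is subcritical in \emph{every} strip and has non-zero degree in $H^3(\TT^d,\RR)$ (Theorem \ref{main}). It is not almost reducible. This persists if we allow continuous conjugacies, finite covers of the torus, iterates, and the addition of trivial summands.

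\item For $d\geq 6$ there is an entire $SL_2(\CC)$-cocycle over a minimal translation which is subcritical in every strip and is not homotopic to a constant (Theorem \ref{two}).

\item The main tool is a factorization of certain diagonal loops of size $e^{O(N)}$ into a number of unipotent loops which does not depend on $N$, each of size $e^{O(N)}$ (Theorem \ref{fact}).
\end{itemize}

Our frequencies are extremely well approximated by rational vectors. We make no claim about Diophantine $\alpha$, about $d=2$, or about $SL_2(\RR)$.

The setting is suggested by the paper of De Concini, Hernandez and Reshetikhin \cite{DHR}. They organize an analytic loop group by its Riemann--Hilbert factorization. Following Looijenga and \cite{BG}, they read twisted conjugacy classes as holomorphic bundles, when the multiplier does not have modulus one. Cocycles correspond to multipliers of modulus one, and our construction has analogues of these two ingredients there:
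\begin{equation*}
\begin{split}
&\text{Twisted conjugacy classes on $(\CC^*)^d$,}
\\ \rightarrow\ &\text{Bundles on $(\CC^*)^{d+1}$ with a lift of a linear flow,}
\\ \rightarrow\ &\text{New bundles, by regluing and Riemann--Hilbert factorization.}
\end{split}
\end{equation*}
We start from an explicit periodic flow on a bundle with $c_2\neq 0$, and we tilt its direction by $1/N$. The solutions then expand and contract by factors $e^{aN}$. Unipotent gluings of size $e^{O(N)}$, inserted at the right places, therefore perturb the flow by an exponentially small amount. We choose them so as to cancel the main term of the monodromy. The result is the same kind of periodic flow in another basis of the lattice, with Lyapunov exponents of order $1/N$. The construction can then be repeated.

Several other ideas are borrowed. The passage to the limit is the method of Anosov and Katok \cite{AK}, with frequencies built like the singular vectors of Khintchine \cite{Kh}. Changing the basis of the lattice is the renormalization of cocycles, as in \cite{AvK}. Prescribing monodromy by a factorization goes back to Birkhoff \cite{Bi}, and arranging for the jumps to be exponentially small is familiar from \cite{DZ}. Polynomial homotopies of elementary matrices are used as in Karoubi and Villamayor \cite{KV}. Ivarsson and Kutzschebauch \cite{IK} factorize all null-homotopic holomorphic maps from a Stein manifold to $SL_n(\CC)$ into unipotent ones, but their theorem does not give the bounds which we need.

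Section \ref{basic} collects definitions and quoted results. Section \ref{sl2} treats $SL_2$, where a soft argument is enough. The unipotent factorization is proved in Section \ref{unip}, and it is used in Section \ref{model} to renormalize the periodic model. Section \ref{general} contains the proof of the main theorem. In Section \ref{conc} we discuss real groups and the remaining cases.

\section{Reminders on cocycles, bundles and factorizations}\label{basic}

Here we translate the problem into the language of bundles and state the results taken from the literature.

We write $\ee(t)=\exp(2\pi i t)$, also for matrices. We set $X_p=\CC^p/\ZZ^p\simeq(\CC^*)^p$ and $X_p(r)=\{x\in X_p : |\im x_j|\leq r \text{ for all } j\}$. A \emph{bundle} is a holomorphic vector bundle with a trivialization of its determinant. Isomorphisms respect these trivializations.

\subsection{Cocycles and their degree}
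An \emph{entire cocycle} is a pair $(\alpha,A)$ with $\alpha\in\RR^d$ and $A:X_d\to SL_n(\CC)$ holomorphic. Its iterates are $A_k(z)=A(z+(k-1)\alpha)\cdots A(z)$. It is \emph{minimal} if $1,\alpha_1,\dots,\alpha_d$ are rationally independent.

\begin{defi}
The cocycle is subcritical in every strip if, for all $r>0$,
$$\lim_{k\to\infty}\frac1k\log\sup_{X_d(r)}\|A_k\|=0.$$
\end{defi}

Let $\eta\in H^3(GL_n(\CC),\RR)$ be the class of $\operatorname{tr}(g^{-1}dg)^3$, normalized to have integral $1$ on $SU_2$. The \emph{degree} of a continuous map $A:\TT^d\to GL_n(\CC)$ is $\deg A=A^*\eta\in H^3(\TT^d,\RR)$. For $d=3$ we regard it as an integer.

\begin{lem}\label{obstr}
Suppose that $\deg A\neq0$. Let $k,m\geq1$ and $l\geq0$. For every continuous $B:\RR^d/m\ZZ^d\to GL_{n+l}(\CC)$ and every $C\in GL_{n+l}(\CC)$ we have
$$\sup_{x\in\RR^d}\big\|C^{-1}B(x+k\alpha)^{-1}\big(A_k(x)\oplus 1_l\big)B(x)-1\big\|\geq1.$$
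In particular $(\alpha,A)$ is not almost reducible.
\end{lem}

\demo The class $\eta$ is primitive, so the degree is additive under pointwise products. It is unchanged by translations, and a finite covering is injective on real cohomology. Hence $C^{-1}B(\cdot+k\alpha)^{-1}(A_k\oplus 1_l)B$ has non-zero degree. But a map at distance less than $1$ from the identity is homotopic to it along a segment. \qed

\subsection{Bundles with a lifted flow}
We use the Oka--Grauert principle in the following form (\cite{Gr}, \cite[Chapters 5 and 8]{F}).

\begin{thm}\label{oka}
(i) The holomorphic and topological classifications of $SL_n(\CC)$-bundles on $X_p$ coincide.

(ii) Let $\Delta\subset\RR^p$ be compact and convex. An isomorphism between two bundles on $X_p$, given near the tube $\{\im x\in\Delta\}$, is a uniform limit on this tube of isomorphisms defined on all of $X_p$.
\end{thm}

The approximation theorem applies in (ii) because the tube is holomorphically convex and is a deformation retract of $X_p$.

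Let $\E$ be a bundle on $X_p$. A \emph{lift} of $v\in\RR^p$ is a $\CC$-linear operator $D$ on local holomorphic sections of $\E$ which preserves the trivialization of the determinant and satisfies $D(fs)=(\partial_vf)s+fDs$.

Fix a Hermitian metric and a holomorphic $SL_n$-connection $\nabla$ on $\E$. The latter exists because $X_p$ is Stein. Then $D-\nabla_v$ is a traceless endomorphism. The lifts of all vectors $v$ form a real Fr\'echet space, with seminorms
$$\|D\|_r=|v|+\sup_{X_p(r)}\|D-\nabla_v\|.$$
Convergence of lifts on any compact set is defined in the same way. It does not depend on the metric or on $\nabla$.

Solving $Ds=0$ along the real orbits gives maps $\Theta^t(x):\E_x\to\E_{x+tv}$. By subadditivity we can define
$$\lambda_r(D)=\lim_{t\to+\infty}\frac1t\log\sup_{X_p(r)}\|\Theta^t\|=\inf_{t>0}\frac1t\log\sup_{X_p(r)}\|\Theta^t\|\ \geq 0.$$
This number does not depend on the metric. The second expression shows that it is upper semicontinuous for $\|\cdot\|_r$.

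\begin{lem}\label{section}
Let $\E$ be a bundle on $X_{d+1}$, with coordinates $x_0,\dots,x_d$, which is topologically trivial on $\{x_0=0\}$. Let $D$ be a lift of a vector $v$ with rationally independent components, and suppose that $\lambda_r(D)=0$ for all $r$. Then there is a minimal entire cocycle $(\alpha,A)$, subcritical in every strip, such that $A$ is a clutching function for $\E$ on $\TT^{d+1}$.

In particular $A$ is not null-homotopic if $\E$ is topologically non-trivial, and $\deg A=\pm c_2(\E)$ if $d=3$.
\end{lem}

\demo Since the transport has determinant one, its inverse also grows subexponentially. So we may multiply $D$ by a non-zero real number and assume $v=(1,\alpha)$. By Theorem \ref{oka} there is a holomorphic frame on $\{x_0=0\}=X_d$. Let $A$ be the matrix of $\Theta^1$ in this frame. Then $A_k$ is the matrix of $\Theta^k$, which gives subcriticality. Transporting the frame for $0\leq t\leq 1$ trivializes $\E$ on the torus cut along $x_0=0$, and the two ends are glued by $A$. \qed

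\subsection{Riemann--Hilbert factorization with parameters}
We need the factorization only near the identity, where it is a form of Cartan's lemma.

Let $\E$ be a bundle on $X_4$. Let $\Omega\subset X_4$ be the set where $\im x$ lies in a given open ellipsoid. Let $I_i$, for $i\in\ZZ/p\ZZ$ with $p\geq4$, be open arcs covering $\RR/\ZZ$, such that only consecutive arcs meet. Put $\Omega_i=\{x\in\Omega:\re x_1\in I_i\}$.

\begin{prop}\label{RH}
There are $\varepsilon_0,C>0$ with the following property. Let $T_i$ be automorphisms of $\E$ on $\Omega_{i-1}\cap\Omega_i$ with $\|T_i-1\|\leq\varepsilon\leq\varepsilon_0$. Then there are automorphisms $Y_i$ on $\Omega_i$ with
$$Y_{i-1}=Y_iT_i,\qquad \|Y_i-1\|\leq C\varepsilon.$$
\end{prop}

\demo The set $\Omega$ is a bounded strictly pseudoconvex domain with smooth boundary in $\CC^4$. So the equation $\bar\partial u=\omega$, for bounded smooth closed $(0,1)$-forms $\omega$, has a linear solution operator which is bounded for the sup norms \cite{HL}. The same holds with values in $\operatorname{End}\E$, which is a direct summand of a trivial bundle on $X_4$.

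With a partition of unity in $\re x_1$, we get a bounded linear operator $\mathcal C$ which sends bounded holomorphic endomorphisms $b_i$ on the overlaps to bounded holomorphic endomorphisms $y_i$ on the $\Omega_i$ with $y_{i-1}-y_i=b_i$. For small $\varepsilon$ the map
$$y\mapsto\mathcal C\big(((1+y_i)(T_i-1))_i\big)$$
is a contraction. Its fixed point is $O(\varepsilon)$ and satisfies $1+y_{i-1}=(1+y_i)T_i$. As $\det T_i=1$, the functions $\det(1+y_i)$ patch to a function on $\Omega$ close to $1$. Dividing $1+y_i$ by the appropriate root of this function gives $Y_i$. \qed

\subsection{The groups $K_1$ and $K_2$}\label{K}
We refer to \cite{M}. Let $R$ be a commutative ring and $E_n(R)$ the group generated by the elementary matrices. Then $K_1(R)=GL(R)/E(R)$. Diagonal matrices of determinant one lie in $E_n(R)$. If $1+XY$ is invertible, it has the same class in $K_1(R)$ as $1+YX$.

A row is \emph{unimodular} if its entries generate the unit ideal. We say that $R$ has \emph{stable rank at most $s$} if, for every $p\geq s$ and every unimodular row $(a_1,\dots,a_{p+1})$, there are $c_i\in R$ such that $(a_i+c_ia_{p+1})_{i\leq p}$ is unimodular.

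\begin{thm}[Bass, Vaserstein \cite{V}]\label{BV}
If $R$ has stable rank at most $s$ and $n\geq s+1$, then $GL_n(R)\cap E(R)=E_n(R)$.
\end{thm}

The Steinberg group $St(R)$ has generators $x_{ij}(a)$, for $i\neq j$ and $a\in R$, and relators
\begin{equation}\label{rel}
\begin{split}
&x_{ij}(a)x_{ij}(b)x_{ij}(-a-b),\\
&x_{ij}(a)x_{kl}(b)x_{ij}(-a)x_{kl}(-b)\qquad (j\neq k,\ i\neq l),\\
&x_{ij}(a)x_{jl}(b)x_{ij}(-a)x_{jl}(-b)x_{il}(-ab)\qquad (i\neq l).
\end{split}
\end{equation}
It maps to $E(R)$ by $x_{ij}(a)\mapsto 1+aE_{ij}$. The kernel $K_2(R)$ is central \cite[\S5]{M}.

Throughout the paper we put
$$P=\diag(P_1,P_2,\dots)=\diag(1,-1,0,\dots,0),\qquad H=\diag(1,1,1,-3),$$
the size of $P$ being given by the context. For a unit $u$, the element $h(u)=h_{12}(u)$ of $St(R)$ maps to $u^P=\diag(u,u^{-1},1,\dots)$. It is functorial in $(R,u)$ and satisfies \cite[\S9]{M}
\begin{equation}\label{conj}
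h(u)\,x_{ij}(a)\,h(u)^{-1}=x_{ij}(u^{P_i-P_j}a).
\end{equation}

\section{The case of $SL_2$}\label{sl2}

This case is independent of the following sections. It shows in a simple setting how the topology of a bundle can survive in a subcritical limit.

\begin{thm}\label{two}
For $d\geq6$ there is a minimal entire $SL_2(\CC)$-cocycle on $\TT^d$ which is subcritical in every strip and is not homotopic to a constant. No sequence of its twisted conjugates by continuous maps $\TT^d\to SL_2(\CC)$ converges uniformly to a constant.
\end{thm}

\demo Twisted conjugation acts on the group of homotopy classes by conjugation, so the second assertion follows from the first. We may assume $d=6$, since we can add frequencies on whose variables $A$ does not depend.

Recall that $\pi_5(BSU_2)=\ZZ/2$. Pull back the non-trivial bundle on $S^5$ by the map $\TT^5\to S^5$ which collapses the $4$-skeleton. The top cell of $\TT^5$ splits off after one suspension, so by the Puppe sequence the pull-back is non-trivial. By Theorem \ref{oka} it is the topological type of a bundle $\F$ on $X_5$, and $c_2(\F)=0$. Let $\E$ be the pull-back of $\F$ to $X_7$ by $(x_0,\dots,x_4)$. It is non-trivial, and it is trivial on $\{x_0=0\}$.

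Let $\pi:\ZZ^7\to\ZZ^5$ be a surjective homomorphism and let $v\in\ker\pi_\RR$. The bundle $\pi^*\F$ is constant along $v$, so it has the canonical lift $\partial_v$. Call a lift on $\E$ \emph{basic} if it is the image of such a canonical lift under an isomorphism $\pi^*\F\simeq\E$. Basic lifts have $\lambda_r=0$ for all $r$. Let $\mathcal Z$ be the closure of the set of basic lifts. The conditions $\lambda_r<1/r$, for $r=1,2,\dots$, define dense open subsets of $\mathcal Z$.

We claim that, for $k\in\ZZ^7\setminus\{0\}$, the open condition $k\cdot v\neq0$ is also dense in $\mathcal Z$. Start from a basic lift. Moving $v$ slightly in the plane $\ker\pi_\RR$, we may assume that $v$ is a non-zero multiple of a primitive integer vector $w$. We may also assume $k\cdot w=0$. Write $\pi=\pi_1\pi_0$, where $\pi_0:\ZZ^7\to\ZZ^7/\ZZ w\simeq\ZZ^6$. Then $k$ induces a non-zero linear form on $\ZZ^6$.

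An $SU_2$-bundle on $\TT^6$ with $c_2=0$ is trivial on the $4$-skeleton. Since $\pi_5(BSU_2)$ and $\pi_6(BSU_2)$ are finite, there are finitely many such bundles. By Theorem \ref{oka}, we have $g^*\pi_1^*\F\simeq\pi_1^*\F$ for all $g$ in a subgroup of finite index of $SL_6(\ZZ)$. For these $g$, our lift is also basic with respect to $\pi_1g\pi_0$. The subgroup acts irreducibly on $\RR^6$, so we can choose $g$ such that $k$ does not vanish on $g^{-1}\ker\pi_1$. A small change of $v$ in the kernel of $\pi_1g\pi_0$ now gives $k\cdot v\neq0$. This proves the claim.

By Baire's theorem, some element of $\mathcal Z$ satisfies the hypotheses of Lemma \ref{section}. \qed

\begin{rem}
The obstruction found here is a torsion class, and we do not claim that it survives on finite covers. The argument cannot give a non-zero degree: the real characteristic classes of $\pi^*\F$ are annihilated by contraction with $\ker\pi_\RR$. From now on we work with approximating flows whose exponents are small but positive.
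\end{rem}

\section{Unipotent factorization of loops of exponential size}\label{unip}

In this section we prove Theorem \ref{fact}. We turn it into a statement about $K_1$ of a ring of families of functions (Proposition \ref{vanish}).

Fix $\rho>0$. From now on $N$ runs through the sequence $1!,2!,3!,\dots$, so that every fixed integer divides $N$ when $N$ is large. The letter $C$ denotes constants which do not depend on $N$. Put
$$U_N(\rho)=\{(z,w)\in\CC^2: |\im z|<\rho,\ |\im w|<\rho N\}.$$

\begin{thm}\label{fact}
There are $m\geq2$ and $C_0>0$, depending only on $\rho$, with the following property. For every entire $1$-periodic function $g$ and all sufficiently large $N$, we can write
$$\ee(NzP)\exp(g(z)H)=J_{2m}\cdots J_2J_1\quad\text{on }U_N(\rho),$$
where the $J_i:U_N(\rho)\to SL_4(\CC)$ are holomorphic and:
\begin{enumerate}
\item[(a)] $J_i(z,w+1)=J_i(z,w)$ and $J_i(z+1,w)=\ee(wP)J_i(z,w)\ee(-wP)$;
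\item[(b)] the non-zero entries of $J_i-1$ are off the diagonal, in the fourth row if $i$ is odd and in the fourth column if $i$ is even;
\item[(c)] $\|J_i\|\leq e^{C_0N}$ for $0\leq\re z\leq1$.
\end{enumerate}
\end{thm}

\subsection{The ring of moderate families}

\begin{defi}
A moderate family is a sequence $a=(a_N)$ of holomorphic functions, defined for large $N$ on $U_N(\rho')$ for some $\rho'>\rho$ independent of $N$, which are $1$-periodic in $w$ and satisfy a bound $|a_N|\leq e^{CN}$ on each bounded range of $\re z$. Two families are identified if they agree for large $N$ on some $U_N(\rho')$ with $\rho'>\rho$.
\end{defi}

For an integer $q\geq1$, let $\R_q$ be the ring of moderate families which are $q$-periodic in $z$. Put $\R=\R_1$. By averaging over $z\mapsto z+1$, we see that $\R_q$ is a free $\R$-module with basis $\ee(jz/q)$, $0\leq j<q$.

\begin{lem}\label{corona}
(i) A row $a=(a_1,\dots,a_p)$ over $\R$ is unimodular if and only if $|a|\geq e^{-CN}$ on $U_N(\rho')$, for some $C$, some $\rho'>\rho$ and all large $N$.

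(ii) The ring $\R$ has stable rank at most $3$.
\end{lem}

\demo (i) The condition is clearly necessary. Conversely, the coordinates $\ee(z),\ee(w)$ identify $U_N(\rho')/\ZZ^2$ with a product of two annuli, of volume at most $e^{CN}$. We use Skoda's division theorem \cite{S}: on a pseudoconvex domain of $\CC^2$, with $l=\min(2,p-1)$, there are holomorphic $b_i$ such that
$$\sum a_ib_i=1,\qquad\int|b|^2|a|^{-4l}\leq2\int|a|^{-4l-2},$$
provided that the last integral is finite. This gives $\int|b|^2\leq e^{CN}$. For $\rho<\rho''<\rho'$, each point of the smaller product of annuli is the center of a ball of radius $e^{-CN}$ contained in the larger one. The mean value inequality then shows that $b_i\in\R$.

(ii) Let $(a_1,\dots,a_{p+1})$ be unimodular, with $p\geq3$. After decreasing $\rho'$, the derivatives of the $a_i$ are at most $e^{CN}$ on $U_N(\rho')$, and $\max|a_i|\geq e^{-CN}$ there. Let $\varepsilon=e^{-LN}$, with $L$ large. Choose an $\varepsilon$-dense subset of $U_N(\rho')/\ZZ^2$ with at most $CN\varepsilon^{-4}$ points.

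Call a point $c$ of the unit polydisc of $\CC^p$ \emph{bad} if $\max_{i\leq p}|a_i+c_ia_{p+1}|\leq\varepsilon$ somewhere. In that case, at a neighboring point of our finite subset,
$$|a_{p+1}|\geq e^{-C'N},\qquad |a_i+c_ia_{p+1}|\leq\varepsilon e^{C'N}\quad(i\leq p),$$
where $C'$ does not depend on $L$. So the bad points are covered by $CN\varepsilon^{-4}$ polydiscs of radius $\varepsilon e^{2C'N}$. Since $2p>4$, their total volume tends to $0$ if $L$ is large. For each large $N$ choose $c$ which is not bad. These constants define elements $c_i\in\R$, and (i) applies. \qed

\begin{lem}\label{frame}
There is a moderate family $S$ with values in $SL_2(\CC)$ such that $S(z+1,w)=\ee(wP)S(z,w)$.
\end{lem}

\demo For $j=0,1$ consider the theta function
$$s_j(z,w)=\sum_{k\in\ZZ}\exp\big(-\pi N(z-k-j/2)^2\big)\,\ee(kw).$$
It satisfies $s_j(z+1,w)=\ee(w)s_j(z,w)$. The modulus of its $k$-th term is
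$$M_j\exp\big(-\pi N(k-u_j)^2\big),\qquad u_j=\re z-\frac j2-\frac{\im w}N.$$
Here $M_j$ does not depend on $k$, and $e^{-CN}\leq M_j\leq e^{CN}$ on the part $0\leq\re z\leq1$ of $U_N(\rho+1)$. So $s_j$ is moderate. One of $u_0,u_1$ is within $1/4$ of an integer, and then the corresponding term dominates the sum of the others. Hence $|s_0|+|s_1|\geq e^{-CN}$ on that set.

The four products $s_i(z,w)s_j(z,-w)$ lie in $\R$. By Lemma \ref{corona} there are $c_{ij}\in\R$ with $\sum c_{ij}s_i(z,w)s_j(z,-w)=1$. Put $t_i=\sum_jc_{ij}s_j(z,-w)$ and
$$S=\begin{pmatrix}s_0&s_1\\-t_1&t_0\end{pmatrix}.$$
This matrix has the required properties. \qed

\medskip
We also write $S$ for $S\oplus1$, in any size.

\subsection{A polynomial path of words}
Let $\Lambda=\ZZ[F^{\pm1},f^{\pm1},V^{\pm1}]$. Let $\gamma$ be the automorphism of $\Lambda$ which fixes $f$ and $V$ and sends $F$ to $Ff$. We extend it to $\Lambda[s]$ by $\gamma(s)=s$.

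\begin{lem}\label{path}
There are integers $p,\ell\geq1$, pairs of distinct indices $(i_k,j_k)$, and polynomials $a_k^\nu\in\Lambda[s]$, for $1\leq k\leq p$ and $\nu\in\ZZ$, such that
\begin{equation}\label{word}
\prod_{k=1}^p\big(1+a_k^\nu(s)E_{i_kj_k}\big)=f^P,\qquad
a_k^\nu(1)=a_k^{\nu+1}(0),\qquad
\gamma(a_k^{\nu+\ell})=V^{d_k}a_k^\nu,
\end{equation}
where $d_k=P_{i_k}-P_{j_k}$.
\end{lem}

\demo Fix an infinite sequence $(i_k,j_k)$ in which every pair of distinct positive integers occurs infinitely often. A \emph{word} is a finitely supported sequence $a=(a_k)$ in $\Lambda$. It represents $\prod_kx_{i_kj_k}(a_k)\in St(\Lambda)$. Call two words \emph{adjacent} if they are the values at $s=0$ and $s=1$ of a word over $\Lambda[s]$ whose image in $GL(\Lambda[s])$ does not depend on $s$. Call them \emph{linked} if they are joined by a chain of adjacent words.

We first show that two words representing the same element of $St(\Lambda)$ are linked. Suppose that two positions carry the same pair $(i,j)$ and that all entries between them vanish. Then an entry $a$ can be moved from one to the other through $((1-s)a,sa)$. Beginning with the last non-zero entry, we can thus push all non-zero entries to any sufficiently distant positions with the same pairs, in the same order. So the linking class depends only on the ordered list of the letters $x_{ij}(a)$ with $a\neq0$. In particular we can make room for a relator \eqref{rel} at any place in this list. Inserting it is an adjacency, as we see by replacing its parameters $a,b$ by $sa,sb$. Finally, two lists representing the same element differ by insertions and deletions of relators, because the first relator makes $x_{ij}(-a)$ an inverse of $x_{ij}(a)$.

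For a unit $u$ put $c(u)=h(V)h(u)h(V)^{-1}h(u)^{-1}$. It lies in $K_2(\Lambda)$, so it is central. Since $h(uu')$ and $h(u)h(u')$ differ by a central element, we get $c(uu')=c(u)c(u')$. The element $W=h(f)c(F)$ maps to $f^P$ and satisfies
$$\gamma(W)=h(f)c(F)c(f)=h(V)\,W\,h(V)^{-1}.$$
Let $(a_k)$ be a word representing $W$. By \eqref{conj}, the word $(V^{d_k}\gamma^{-1}(a_k))$ represents $W$ too. A chain linking these two words gives $a^0,\dots,a^{\ell-1}$. The last equation of \eqref{word} then defines $a^\nu$ for all $\nu$. The first equation is preserved, because $f^P$ is fixed by $\gamma$ and commutes with $V^P$. \qed

\subsection{Vanishing in $K_1$}
We now substitute holomorphic functions in Lemma \ref{path}. The substitution is accurate only when the strip is thin compared with the period. For this reason we work on a finite cover and come back by the transfer.

\begin{prop}\label{vanish}
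The matrix $S^{-1}\ee(NzP)S$ has trivial class in $K_1(\R)$.
\end{prop}

\demo Let $M$ be a common bound for the degrees in $s$ of the $a_k^\nu$. Choose an integer $q$ so large that $\theta=\ell(\rho+1)/q$ satisfies
$$\theta\leq1/4,\qquad pM\theta^2\leq1/16.$$
We take $N$ divisible by $q$ and put $\zeta=z/q$. We evaluate the elements of $\Lambda$ at
$$f=\ee(N\zeta),\qquad F=\ee\big(N\zeta(\zeta-1)/2\big),\qquad V=\ee(qw).$$
Then the translation $\zeta\mapsto\zeta+1$ acts as $\gamma$.

Let $\kappa$ be a large constant. In the rest of the proof, $C$ may depend on $q$ but not on $\kappa$. Consider the entire function
$$\sigma(u)=\sqrt{\kappa N/\pi}\int_{-\infty}^ue^{-\kappa Nt^2}dt.$$
We have $1-\sigma(u)=\sigma(-u)$. Integrating along horizontal lines, we get, for real $x$ and $y$,
\begin{equation}\label{gauss}
|\sigma(x+iy)|\leq e^{\kappa Ny^2},\qquad\text{and}\qquad|\sigma(x+iy)|\leq e^{\kappa N(y^2-x^2)}\ \text{ if }x\leq0.
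\end{equation}
Put $\sigma_\mu=\sigma(\ell\zeta-\mu)$ and
\begin{equation}\label{series}
b_k=a_k^\nu(\sigma_\nu)+\sum_{\mu>\nu}\big(a_k^\mu(\sigma_\mu)-a_k^\mu(0)\big)+\sum_{\mu<\nu}\big(a_k^\mu(\sigma_\mu)-a_k^\mu(1)\big).
\end{equation}
The coefficients of $a_k^\mu$ grow at most exponentially in $|\mu|$ on compact sets, so the series converges to an entire function of $(z,w)$. It is $1$-periodic in $w$. By the second equation of \eqref{word}, it does not depend on $\nu$. By the third,
\begin{equation}\label{quasi}
b_k(z+q,w)=\ee(qd_kw)\,b_k(z,w).
\end{equation}

Let $(z,w)\in U_N(\rho+1)$ with $0\leq\re z\leq q$, and let $\nu$ be an integer nearest to $\ell\re\zeta$. The coefficients of $a_k^\mu$ are at most $e^{CN(1+|\mu|)}$. We have $|\im\ell\zeta|\leq\theta$, and $|\ell\re\zeta-\mu|\geq|\mu-\nu|/2$ for all $\mu$. By \eqref{gauss}, both $|\sigma_\mu|$ for $\mu>\nu$ and $|1-\sigma_\mu|$ for $\mu<\nu$ are at most $e^{-\kappa N(\mu-\nu)^2/8}$. For large $\kappa$ this gives
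$$|b_k-a_k^\nu(\sigma_\nu)|\leq e^{(C-\kappa/8)N},\qquad|a_k^\nu(\sigma_\nu)|\leq e^{(C+M\kappa\theta^2)N}.$$
So $b_k$ is moderate. Put $\Pi=\prod_k(1+b_kE_{i_kj_k})$. The first equation of \eqref{word}, at $s=\sigma_\nu$, gives
\begin{equation}\label{close}
\|\Pi-\ee(NzP/q)\|\leq e^{(C+pM\kappa\theta^2-\kappa/8)N}\leq e^{(C-\kappa/16)N}.
\end{equation}

By \eqref{quasi} and Lemma \ref{frame}, the matrices $X=S^{-1}b_kE_{i_kj_k}S$ and $Y=S^{-1}E_{j_kj_k}S$ have entries in $\R_q$. They satisfy $XY=X$ and $YX=0$. So $1+X$ has trivial class in $K_1(\R_q)$. Hence so does $S^{-1}\Pi S$.

Since $q$ divides $N$, the matrix $T=S^{-1}\ee(NzP/q)S$ has entries in $\R$. If $\kappa$ is large, \eqref{close} shows that $T^{-1}S^{-1}\Pi S$ is within $e^{-N}$ of the identity. Its determinant is one. It lies in $E(\R_q)$ by Gaussian elimination, because all the pivots are close to $1$ and so are units. Therefore $T\in E(\R_q)$.

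We now restrict scalars from $\R_q$ to $\R$. Elementary matrices become block elementary matrices, and $T$ becomes a direct sum of $q$ copies of $T$. So $T^q=S^{-1}\ee(NzP)S$ has trivial class in $K_1(\R)$. \qed

\medskip
We can now prove Theorem \ref{fact}.

\medskip
\demo By Proposition \ref{vanish}, Lemma \ref{corona} and Theorem \ref{BV}, the $4\times4$ matrix $S^{-1}\ee(NzP)S$ lies in $E_4(\R)$. Fix an expression of it as a product of elementary matrices. It does not involve $g$.

Fix also an expression of $\diag(u,u,u,u^{-3})$ as a product of elementary matrices over $\ZZ[u^{\pm1}]$, and substitute $u=e^{g(z)}$. The entries are bounded on $|\im z|\leq\rho$, so they are at most $e^N$ for large $N$. Note that $S$ commutes with $H$.

For distinct $i,j\leq3$, the matrix $1+aE_{ij}$ is the commutator of $1+aE_{i4}$ and $1+E_{4j}$. So we may assume that all the factors belong to the fourth row or the fourth column. After inserting identity matrices, the two types alternate. Conjugation by $S$ preserves the two types and turns periodicity into (a). The number of factors and the constant in (c) do not depend on $g$. \qed

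\section{The periodic model and its renormalization}\label{model}

In this section we define a bundle on $X_4$ with a family of lifts of a periodic flow. We show that a suitable member of the family is a limit of slowed down copies of any other member (Theorem \ref{step}).

\subsection{The model}
Let $\delta_0,\dots,\delta_3$ be the basis of $\ZZ^4$, and let $x_0,\dots,x_3$ be the coordinates. Let $\E$ be the bundle of rank $4$ on $X_4$ whose sections are the $\CC^4$-valued functions with
\begin{equation}\label{E}
\begin{gathered}
s(x+\delta_0)=s(x+\delta_3)=s(x),\\
s(x+\delta_1)=\ee(x_3P)s(x),\qquad s(x+\delta_2)=\ee(-x_0P)s(x).
\end{gathered}
\end{equation}
We have $\E=\mathcal L\oplus\mathcal L^{-1}\oplus\mathcal O^2$, with $c_1(\mathcal L)=\pm(dx_1\wedge dx_3-dx_2\wedge dx_0)$. Hence
\begin{equation}\label{c2}
c_2(\E)=-c_1(\mathcal L)^2=\pm2.
\end{equation}
For a trigonometric polynomial $G$ of period $1$, the operator
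$$D_G=\partial_0+2\pi ix_2P-G'(x_1)H$$
preserves \eqref{E}. It is a lift of $\delta_0$, with transport
\begin{equation}\label{transport}
\Theta^t(x)=\exp\big(-2\pi i\,tx_2P+tG'(x_1)H\big).
\end{equation}
The operator $\partial_1$ also preserves \eqref{E}, and it is a lift of $\delta_1$.

Define $g_N\in SL_4(\ZZ)$ by
$$g_N(x_0,x_1,x_2,x_3)=(x_1,x_2,x_3,Nx_1-x_0).$$
Then $N^{-1}g_N^*D_G$ is a lift of $\delta_0+\delta_1/N$ to the bundle $g_N^*\E$.

\subsection{Renormalization}

\begin{thm}\label{step}
For every $r>0$ there is a trigonometric polynomial $G$ with the following property. Let $\tilde G$ be any trigonometric polynomial, and let $\mathcal K$ be any compact subset of
$$\{x\in X_4:|\im x_0|,|\im x_1|,|\im x_2|\leq r\}.$$
Then for large $N$ there are isomorphisms $\Psi_N:g_N^*\E\to\E$ over $X_4$ such that
$$N^{-1}\,\Psi_N\,(g_N^*D_{\tilde G})\,\Psi_N^{-1}\longrightarrow D_G\quad\text{on }\mathcal K.$$
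\end{thm}

\begin{rem}
The polynomial $G$ depends neither on $\tilde G$ nor on the size of $\mathcal K$ in the variable $x_3$. Both facts are needed to iterate the theorem.
\end{rem}

\demo Let $m$ and $C_0$ be given by Theorem \ref{fact} for $\rho=4r$. Put
$$G(x_1)=a\sin(2\pi mx_1),\qquad 2a=C_0+8\pi r+1.$$
Choose a tube $\Omega$ over an open ellipsoid such that $\mathcal K\subset\Omega$ and $|\im x_j|<2r$ on $\Omega$ for $j=0,1,2$. Put
$$v=\delta_0+\delta_1/N,\qquad z=x_2,\qquad w=Nx_1-x_0.$$
Then $\partial_vz=\partial_vw=0$, and $(z,w)\in U_N(\rho)$ for $x\in\Omega$.

The sections of $g_N^*\E$ are the functions with
\begin{equation}\label{Eprime}
\begin{gathered}
s(x+\delta_0)=s(x+\delta_1)=s(x),\\
s(x+\delta_2)=\ee(wP)s(x),\qquad s(x+\delta_3)=\ee(-x_1P)s(x).
\end{gathered}
\end{equation}
We compare the following two lifts of $v$, to $\E$ and to $g_N^*\E$ respectively:
\begin{align*}
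D&=D_G+N^{-1}\partial_1=\partial_v+2\pi ix_2P-G'(x_1)H,\\
\tilde D&=N^{-1}g_N^*D_{\tilde G}=\partial_v+N^{-1}\big(2\pi ix_3P-\tilde G'(x_2)H\big).
\end{align*}
On $\CC^4$ we have $D=Z\partial_vZ^{-1}$ and $\tilde D=\tilde Z\partial_v\tilde Z^{-1}$, where
$$Z=\ee(-Nx_1x_2P)\exp\big(NG(x_1)H\big),\qquad\tilde Z=\ee(-x_1x_3P)\exp\big(x_1\tilde G'(x_2)H\big).$$

\emph{Local isomorphisms.} Apply Theorem \ref{fact} to $g=\tilde G'$, and put
$$\psi_i=Z\,J_i\cdots J_1\,\tilde Z^{-1}\qquad(0\leq i\leq2m),$$
with $\psi_0=Z\tilde Z^{-1}$. The $J_i$ depend only on $(z,w)$, so $\psi_i\tilde D=D\psi_i$. Property (a) gives
\begin{gather*}
\psi_i(x+\delta_0)=\psi_i(x),\qquad\psi_i(x+\delta_3)=\psi_i(x)\,\ee(x_1P),\\
\psi_i(x+\delta_2)=\ee(-x_0P)\,\psi_i(x)\,\ee(-wP).
\end{gather*}
By \eqref{E} and \eqref{Eprime}, each $\psi_i$ is an isomorphism $g_N^*\E\to\E$ over the infinite cyclic cover of $\Omega$ on which $x_1$ is single valued. Moreover
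$$Z(x+\delta_1)=\ee(-Nx_2P)Z(x),\qquad\tilde Z(x+\delta_1)=\ee(-x_3P)\exp\big(\tilde G'(x_2)H\big)\tilde Z(x).$$
Since $J_{2m}\cdots J_1=\ee(Nx_2P)\exp(\tilde G'(x_2)H)$, we get
\begin{equation}\label{closing}
\psi_{2m}(x+\delta_1)=\ee(x_3P)\,\psi_0(x).
\end{equation}

Let $c_i=(2i-1)/(4m)$. We use $\psi_i$ only where $\re x_1$ lies in
$$I_i=\Big(c_i-\frac1{8m},\ c_{i+1}+\frac1{8m}\Big).$$
We have $I_{2m}=I_0+1$, and \eqref{closing} says that $\psi_0$ and $\psi_{2m}$ define the same isomorphism over the corresponding part of $\Omega$. So we have a covering $(\Omega_i)_{i\in\ZZ/2m\ZZ}$ of $\Omega$ as in Proposition \ref{RH}, which does not depend on $N$, and an isomorphism $\psi_i$ on each $\Omega_i$.

\emph{The jumps.} For $1\leq i\leq2m$ put $T_i=\psi_i\psi_{i-1}^{-1}=ZJ_iZ^{-1}$. It is an automorphism of $\E$ on the overlap $|\re x_1-c_i|<1/(8m)$. On this overlap
$$(-1)^{i-1}\re G(x_1)=a\,|\sin(2\pi m\re x_1)|\cosh(2\pi m\im x_1)\geq a/2.$$
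We estimate $T_i$ where $0\leq\re x_j\leq1$ for all $j$. There the metric of $\E$ is comparable with the standard one, and $|\im(x_1x_2)|\leq4r$. For $k\leq3$, conjugation by $Z$ multiplies the entry $(4,k)$ by
$$\exp\big(-4NG(x_1)\big)\,\ee(Nx_1x_2P_k),$$
and the entry $(k,4)$ by the inverse of this number. So (b) and (c) give, for both parities of $i$,
$$\|T_i-1\|\leq C\exp\big((C_0+8\pi r-2a)N\big)=Ce^{-N}.$$

\emph{Factorization.} For large $N$, Proposition \ref{RH} gives $Y_i=1+O(e^{-N})$ with $Y_{i-1}=Y_iT_i$. The maps $Y_i\psi_i$ agree on the overlaps. They define an isomorphism $\Psi:g_N^*\E\to\E$ over $\Omega$. On $\Omega_i$ we have
$$\Psi\tilde D\Psi^{-1}=Y_iDY_i^{-1}=D_G+N^{-1}\partial_1-[D,Y_i]\,Y_i^{-1}.$$
Every point of $\mathcal K$ is the center of a ball of fixed radius contained in some $\Omega_i$. By the Cauchy estimates, the last term is $O(e^{-N})$ on $\mathcal K$. So $\Psi\tilde D\Psi^{-1}\to D_G$ on $\mathcal K$.

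Finally, take a compact convex tube in $\Omega$ whose interior contains $\mathcal K$. For each $N$, Theorem \ref{oka} lets us approximate $\Psi$ on this tube by an isomorphism $\Psi_N$ over $X_4$. If the approximation is good enough, the conjugates of $\tilde D$ by $\Psi$ and by $\Psi_N$ differ by at most $1/N$ on $\mathcal K$. \qed

\section{Subcritical cocycles of non-zero degree}\label{general}

We now iterate Theorem \ref{step} and obtain the main result.

\begin{thm}\label{main}
For $d\geq3$ and $n\geq4$ there is a minimal entire $SL_n(\CC)$-cocycle $(\alpha,A)$ on $\TT^d$ which is subcritical in every strip and has $\deg A\neq0$. It satisfies the conclusion of Lemma \ref{obstr}, and so it is not almost reducible.
\end{thm}

\demo We may assume $d=3$ and $n=4$, since we can add frequencies and trivial summands. Let $\E$ be the bundle \eqref{E}. For $j\geq1$ we construct integers $N_j$, trigonometric polynomials $G_j$ and isomorphisms $\Phi_j:\Gamma_j^*\E\to\E$, where
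$$\Gamma_1=1,\quad\Gamma_{j+1}=g_{N_j}\Gamma_j,\qquad Q_1=1,\quad Q_{j+1}=N_jQ_j.$$
We put
$$D_j=Q_j^{-1}\,\Phi_j\,(\Gamma_j^*D_{G_j})\,\Phi_j^{-1}.$$
This is a lift to $\E$ of $v_j=w_j/Q_j$, where $w_j=\Gamma_j^{-1}\delta_0\in\ZZ^4$.

The rows of $\Gamma_j$ are linear forms $\xi_j,\xi_{j+1},\xi_{j+2},\xi_{j+3}$, with $\xi_{j+4}=N_j\xi_{j+1}-\xi_j$. We take for $G_j$ the polynomial given by Theorem \ref{step} for
$$r_j=\max_{X_4(j)}\ \max\big(|\im\xi_j|,|\im\xi_{j+1}|,|\im\xi_{j+2}|\big).$$
Observe that $r_{j+1}$, and hence $G_{j+1}$, is determined by $\Gamma_j$. So it is known before $N_j$ is chosen.

We start with $\Phi_1=1$ and $\varepsilon_1=1$. Suppose that $D_j$ and $\varepsilon_j>0$ have been defined. Apply Theorem \ref{step} with
$$G=G_j,\qquad\tilde G=G_{j+1},\qquad\mathcal K=\Gamma_j(X_4(j)),$$
and put $\Phi_{j+1}=\Phi_j\circ\Gamma_j^*\Psi_{N_j}$. Then $\|D_{j+1}-D_j\|_j\to0$ as $N_j\to\infty$. By \eqref{transport} we also have
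$$\lambda_{j+1}(D_{j+1})\leq\frac1{N_jQ_j}\ \max_{X_4(j+1)}\Big(2\pi|\im\xi_{j+3}|+3\,|G_{j+1}'(\xi_{j+2})|\Big),$$
and this maximum does not depend on $N_j$. So we can choose $N_j$ such that
$$\|D_{j+1}-D_j\|_j\leq\frac{\varepsilon_j}2,\qquad\lambda_{j+1}(D_{j+1})<\frac1{j+1}.$$
By upper semicontinuity we can then choose
$$0<\varepsilon_{j+1}\leq\min\Big(\frac{\varepsilon_j}2,\ \frac1{(j+1)Q_{j+1}}\Big)$$
such that every lift $D$ with $\|D-D_{j+1}\|_{j+1}\leq\varepsilon_{j+1}$ has $\lambda_{j+1}(D)<1/(j+1)$. This completes the induction.

The $D_j$ converge in every seminorm to a lift $D$ of some vector $v$, and $\|D-D_j\|_j\leq\varepsilon_j$. Hence $\lambda_j(D)<1/j$ for $j\geq2$. As $\lambda_r$ is non-decreasing in $r$, we get $\lambda_r(D)=0$ for all $r$.

Let us show that the components of $v$ are rationally independent. If the columns of $\Gamma_j^{-1}$ are $(w_j,u_1,u_2,u_3)$, then those of $\Gamma_{j+1}^{-1}$ are $(N_jw_j+u_1,u_2,u_3,-w_j)$. So the columns of $\Gamma_{j+3}^{-1}$ are $(w_{j+3},-w_j,-w_{j+1},-w_{j+2})$. Thus any four consecutive vectors $w_j$ form a basis of $\ZZ^4$. If $k\in\ZZ^4$ and $k\cdot v=0$, then
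$$|k\cdot w_j|=Q_j\,|k\cdot(v_j-v)|\leq|k|/j.$$
The integer $k\cdot w_j$ therefore vanishes for all large $j$, and so $k=0$.

Every $SL_4(\CC)$-bundle on $\TT^3$ is topologically trivial, because the group is $2$-connected. So Lemma \ref{section} applies. By \eqref{c2}, the cocycle which it gives has degree $\pm2$. \qed

\section{Conclusion}\label{conc}

In the dictionary of the introduction, the degree of a cocycle is the second Chern class of a bundle, and subcriticality is a property of a flow on this bundle. We have shown that subexponential growth of the flow, even on every tube, does not force this class to vanish. So an extension of the almost reducibility theorem to all $d$ and $n$ needs a hypothesis on the frequency or on the cocycle.

The same conclusion holds for real groups. Let $A$ be the cocycle of Theorem \ref{main} with $n=4$, and let $A^\sharp(z)=\overline{A(\bar z)}$. It is subcritical in every strip. It has the same degree as $A$, because complex conjugation is an inner automorphism of $SU_2$. The sum $A\oplus A^\sharp$ is conjugate by a constant matrix to a cocycle which takes values in $SL_8(\RR)$ on the real torus. Composing with $g\mapsto g\oplus{}^tg^{-1}$ doubles the degree again and gives an example in $Sp_{16}(\RR)$.

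The bound $d\geq3$ is optimal for an obstruction by the homotopy class, since every map $\TT^2\to SL_n(\CC)$ is null-homotopic. The bound $n\geq4$ comes from Theorem \ref{BV}, and we do not know whether a non-zero degree can occur for $n=2$ or $3$. A map into $SL_2(\RR)$ is always null-homotopic in $SL_2(\CC)$, so a counterexample for that group would need a different invariant. It remains to decide whether every null-homotopic subcritical cocycle over a minimal translation is almost reducible.

\end{document}
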